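\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\num}{\#}

\title{Optimal Supersaturation for Hypergraph-Weighted Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
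Let $\cH$ and $\cF$ be hypergraphs on the same $n$ vertices such that every independent set $S$ of $\cF$ spans $O(|S|^\be)$ edges of $\cH$. Spiro recently proved general lower bounds on the number of edges of $\cF$ when $\cH$ has $kn^\be$ edges. We determine the optimal bound up to a constant factor, for all $n$ and $k$. It depends on the fractional part of $\be$, and it improves Spiro's bounds polynomially when $\be$ is not an integer. At one critical value of the fractional part it contains a fractional power of a logarithm. As applications, we obtain stronger supersaturation bounds for generalized Tur\'an problems and for subsets of integers, and we answer a question of Spiro in the negative, even for graphs.
\end{abstract}

\section{Introduction}
An extremal theorem gives a size beyond which a forbidden structure must appear, and a supersaturation theorem says how often it appears beyond that size. Such theorems have been studied systematically since the work of Erd\H{o}s and Simonovits~\cite{ES}, and they are the usual input to the container method; see for example~\cite{MS}.

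It is natural to ask how much supersaturation follows from the extremal bound alone. Ferber, McKinley and Samotij~\cite{FMS} and Jiang and Longbrake~\cite{JL} obtained results of this kind for Tur\'an numbers by passing to random vertex subsets. Spiro~\cite{S} then placed the question in an abstract setting, with one hypergraph encoding the objects being counted and another encoding the forbidden ones, and proved lower bounds for all hereditary problems of this form. In this paper we find the best possible bound in his setting. All of our results are phrased in terms of the following function.

\begin{defn}\label{def:Psi}
Fix integers $h\ge1$ and $f\ge2$ and a real $0\le\be<h$. Let $\theta=\be-\lfloor\be\rfloor$ and $L(y)=(\log(3+y))^{1-\theta}$. For an integer $a\ge2$ let
\[\eta_a=\min\Big\{\theta,\frac{1-\theta}{a-1}\Big\},\qquad \lambda_a(y)=\begin{cases}L(y)&a\theta=1,\\1&a\theta\ne1.\end{cases}\]
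For $\tau>0$ with $\tau+\be$ an integer, let
\[\Phi_{a,\tau}(n,k)=\min\left\{k^{\frac{a}{\lceil\tau\rceil-1}},\ \left(\frac{kn^{\eta_a}}{\lambda_a(n^\tau/k)}\right)^{\frac{a}{\tau+\eta_a}}\right\},\]
where the first term is omitted if $\tau\le1$. Finally, with $\sigma=h-\be-f+2$, let
\[\Psi(n,k)=\begin{cases}\Phi_{f,h-\be}(n,k)&f\ge h-\be,\\ \Phi_{2,\sigma}(n,k)&f<h-\be\text{ and }k\le n^\sigma,\\ kn^{2-\sigma}&f<h-\be\text{ and }k>n^\sigma.\end{cases}\]
\end{defn}

The corresponding bounds in~\cite{S} are $k^{f/(h-\be)}$ for $f\ge h-\be$ and $k^{2/\sigma}$ for $f<h-\be$. If $\be$ is an integer then $\Phi_{a,\tau}(n,k)=k^{a/\tau}$. Otherwise $\lceil\tau\rceil-1<\tau$ and $\eta_a>0$, so for some $c>0$ we have
\begin{equation}\label{eq:gain}
\Phi_{a,\tau}(n,k)=\Om\left(k^{a/\tau}\cdot\min\{k,n^\tau/k\}^{c}\right)\qquad\text{for }1\le k\le n^\tau.
\end{equation}
For instance, if $h=4$, $f=5$ and $\be=3/2$, then $k^2$ is replaced by $\min\{k^{5/2},(kn^{1/8})^{40/21}\}$. We describe the applications first and the abstract theorems afterwards.

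\subsection{Generalized Tur\'an Problems}
Write $\num(H,G)$ for the number of copies of $H$ in $G$. Following Alon and Shikhelman~\cite{AS}, let $\ex(n,H,F)$ be the largest value of $\num(H,G)$ over $F$-free graphs $G$ on $n$ vertices; see~\cite{GP} for a survey. Supersaturation for particular classes of $H$ and $F$ was studied in~\cite{CNR,DGNS,GNV,HP}. To our knowledge the only bounds for arbitrary pairs are those of \cite[Theorem 1.1]{S}, and we strengthen its parts (ii) and (iii) as follows.

\begin{thm}\label{thm:graphs}
Let $H$ be a graph on $h$ vertices and $F$ a graph on $f$ vertices with at least one edge, and suppose $\ex(n,H,F)=O(n^\be)$ with $0\le\be<h$. If $f<h-\be$, suppose also that $H$ contains no copy of $F$. There is a $k_0$ such that every $n$-vertex graph $G$ with $\num(H,G)\ge kn^\be$ and $k\ge k_0$ satisfies
\[\num(F,G)=\Om(\Psi(n,k)).\]
\end{thm}

When $\be>h-2$, the strongest bound in~\cite{S} is instead part (i) of that theorem, which reads $\num(F,G)=\Om(k^{\frac{f+h-2-\be}{h-\be}}n^{\be-h+2})$. We improve this too, provided $\be<h-1$.

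\begin{thm}\label{thm:edges}
Let $H,F,\be$ be as in Theorem~\ref{thm:graphs}, with $h-2<\be<h-1$. There is a $k_0$ such that every $n$-vertex graph $G$ with $\num(H,G)\ge kn^\be$ and $k\ge k_0$ satisfies
\[\num(F,G)=\begin{cases}\Om\big((kn^\theta)^{f/2}\big)&f\theta<2,\\[2pt] \Om\big((kn^\theta/L(n^{h-\be}/k))^{f/2}\big)&f\theta=2,\\[2pt] \Om\big(k^{\frac{f-1}{h-\be}}\,n\big)&f\theta>2.\end{cases}\]
\end{thm}

In terms of $\Delta=n^{h-\be}/k$, the earlier bound is $n^f\Delta^{-\frac{f-\theta}{2-\theta}}$. Apart from the logarithm, ours is $n^f\Delta^{-\max\{\frac f2,\frac{f-1}{2-\theta}\}}$, which is larger by a power of $\Delta$ for every $f\ge3$. For example, $\ex(n,K_3,C_5)=O(n^{3/2})$ by~\cite{BG}, and for this pair the general bound rises from $k^3n^{1/2}$ to $k^{8/3}n$. Arguments tailored to a particular pair can of course do better, as in~\cite{DGNS}.

The proofs of both theorems apply the extremal bound only to subgraphs of $G$. They therefore remain valid inside any class of graphs closed under taking subgraphs, such as the planar graphs treated in \cite[Theorem 1.3]{S}.

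Spiro~\cite[Question 5.1]{S} asked whether his abstract bound for $f<h-\be$ can be raised to $k^{f/(h-\be)}$. The first example below shows that this fails already for graphs. The second shows that for integer $\be$ the exponent $f/(h-\be)$ cannot be improved in general, even when $H$ is connected.

\begin{prop}\label{prop:examples}
\begin{itemize}
\item[(i)] Let $H=K_3\cup5K_2$ and $F=K_3\cup K_{1,2}$. Then $H$ contains no copy of $F$, and $\ex(n,H,F)=O(n^6)$. There are $n$-vertex graphs $G$ with $\num(H,G)=\Theta(n^{10})$ and $\num(F,G)=\Theta(n^3)$.
\item[(ii)] Let $\be\ge0$ be an integer, let $H$ be $K_5$ with $\be$ pendant edges at one vertex, and let $F=2K_3$. Then $\ex(n,H,F)=O(n^\be)$. For large $n$ and $1\le k\le(n/20)^5$ there are $n$-vertex graphs $G$ with $\num(H,G)=\Om(kn^\be)$ and $\num(F,G)=O(k^{6/5})$.
\end{itemize}
\end{prop}

In (i) we have $h=13$, $f=\be=6$ and $k=\Theta(n^4)$. Thus $k^{f/(h-\be)}=\Theta(n^{24/7})$ is too large, while $\Psi(n,k)=\Theta(n^3)$ is of the correct order.

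\subsection{Subsets of Integers}
Motivated by work of Fox and Pohoata~\cite{FP}, Spiro also considered an arithmetic version of the problem. For a family $F\sub2^\N$ and a set $A\sub\N$, let $\num_\N(F,A)$ count the members of $F$ contained in $A$. Let $\ex_\N(n,H,F)$ be the maximum of $\num_\N(H,A)$ over $n$-sets $A$ with $\num_\N(F,A)=0$, or $0$ if there are none. The next result strengthens \cite[Theorem 1.4]{S}.

\begin{thm}\label{thm:integers}
Let $H,F\sub2^\N$, where the members of $H$ have size at most $h$ and those of $F$ have size between $f\ge2$ and $f'$. Suppose $\ex_\N(n,H,F)=O(n^\be)$ with $0\le\be<h$. If $f<h-\be$, suppose also that no member of $F$ is contained in a member of $H$. There is a $k_0$ such that every $n$-set $A\sub\N$ with $\num_\N(H,A)\ge kn^\be$ and $k\ge k_0$ satisfies $\num_\N(F,A)=\Om(\Psi(n,k))$.
\end{thm}

\subsection{Weighted Independent Sets}
We recall the framework of~\cite{S}, adding one term for convenience.

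\begin{defn}
A \emph{pair} $(\cH,\cF)$ consists of two hypergraphs on a common finite vertex set, where $\cH$ has no repeated edges. A vertex set is \emph{independent} if it contains no edge of $\cF$. The pair is \emph{$(h,f,f')$-bounded} if the edges of $\cH$ have size at most $h$ and those of $\cF$ have size between $f$ and $f'$. It is \emph{separated} if no edge of $\cF$ is contained in an edge of $\cH$.

A family $\cP$ of pairs is \emph{hereditary} if it is closed under passing to induced pairs $(\cH[S],\cF[S])$. We write $\cP_n$ for its $n$-vertex members, and $\ex(n,\cP)$ for the maximum of $e(\cH[S])$ over all $(\cH,\cF)\in\cP_n$ and independent sets $S$, or $0$ if there are none.
\end{defn}

Our main result is the following sharp form of \cite[Theorem 1.7]{S}.\footnote{For $f<h-\be$, the exponent in \cite[Theorem 1.7]{S} is stated with $\min\{f',\lceil h-\be\rceil-1\}$ in place of $f$. The two agree when $f'=f$. An $(h,f,f)$-bounded family is also $(h,f,f')$-bounded, so Theorem~\ref{thm:sharp} for integer $\be$ shows that $f$ cannot be replaced by a larger number. We therefore compare with the exponent $2/\sigma$.}

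\begin{thm}\label{thm:main}
Let $2\le f\le f'$ and $0\le\be<h$, and let $\cP$ be a hereditary family of $(h,f,f')$-bounded pairs with $\ex(n,\cP)=O(n^\be)$. If $f<h-\be$, suppose also that the pairs in $\cP$ are separated. There is a $k_0$ such that every $(\cH,\cF)\in\cP_n$ with $e(\cH)\ge kn^\be$ and $k\ge k_0$ satisfies
\[e(\cF)=\Om(\Psi(n,k)).\]
\end{thm}

\begin{thm}\label{thm:sharp}
Let $f\ge2$, and let $\be=0$ or $1\le\be<h$. There are a constant $c>0$ and a hereditary family $\cP$ of separated $(h,f,f)$-bounded pairs with $\ex(n,\cP)=O(n^\be)$ such that, for all $n$ and all $1\le k\le cn^{h-\be}$, some $(\cH,\cF)\in\cP_n$ has
\[e(\cH)\ge kn^\be\qquad\text{and}\qquad e(\cF)=O(\Psi(n,k)).\]
\end{thm}

The omitted range $0<\be<1$ reduces to $\be=0$. Indeed, any $s$ edges of $\cH$ inside an independent set lie in an independent set of size at most $hs$. This forces $s=O(s^\be)$, so $\ex(n,\cP)=O(1)$. The two theorems thus solve the problem up to a constant factor for every $\be\ge0$.

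For non-integer $\be$, Theorem~\ref{thm:main} improves on~\cite{S} by the factor in \eqref{eq:gain}, and it is the strongest possible replacement for \cite[Corollary 1.6]{S} as well. For integer $\be$ the lower bound is not new. It follows from \cite[Theorem 1.7]{S}, applied with $h-f$ in place of $\be$ in the third case of Definition~\ref{def:Psi}, and our contribution there is its optimality. Taking $k=n^\sigma$ in Theorem~\ref{thm:sharp} gives $e(\cF)=O(n^2)$, so Spiro's question has a negative answer whenever $3\le f<h-\be$.

\medskip
\textbf{Organization.} Section~\ref{sec:app} derives the applications of Theorem~\ref{thm:main} and proves Proposition~\ref{prop:examples}. Section~\ref{sec:sharp} contains the constructions for Theorem~\ref{thm:sharp}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, without using any result of~\cite{S}, and adapt the argument to Theorem~\ref{thm:edges} in Section~\ref{sec:edges}. Section~\ref{sec:conc} discusses what remains open.

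\medskip
\textbf{Notation.} We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Implicit constants depend only on $h,f,f',\be$ and the constant in the extremal bound. We use the convention $0^0=1$. Note that $\Psi(n,k)$ changes by a bounded factor when $n$ and $k$ do, since its last two cases are both of order $n^2$ at $k=n^\sigma$.

\section{Proof of Applications}\label{sec:app}
Call a pair \emph{$(C,\be)$-sparse} if $e(\cH[S])\le C|S|^\be$ for every non-empty independent set $S$. If $\cP$ is hereditary and $\ex(n,\cP)=O(n^\be)$, then all its members are $(C,\be)$-sparse for a single $C$. Conversely, the $(C,\be)$-sparse $(h,f,f')$-bounded pairs form a hereditary family with extremal function $O(n^\be)$, and so do the separated ones among them. Hence Theorems~\ref{thm:main} and~\ref{thm:sharp} can be read as statements about individual $(O(1),\be)$-sparse pairs.

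\begin{proof}[Proof of Theorem~\ref{thm:integers}]
Let $\cH$ and $\cF$ be the hypergraphs on $A$ formed by the members of $H$ and $F$ contained in $A$. An independent set $S$ spans at most $\ex_\N(|S|,H,F)\lesssim|S|^\be$ edges of $\cH$, and the pair is separated if $f<h-\be$. Now apply Theorem~\ref{thm:main}.
\end{proof}

For a graph $G$, let $\cH_G$ and $\cF_G$ be the hypergraphs on $V(G)$ whose edges are the vertex sets of the copies of $H$ and of $F$, without repetition. Then $e(\cH_G)\ge\num(H,G)/h!$ and $e(\cF_G)\le\num(F,G)$. An independent set $S$ induces an $F$-free graph, so it spans at most $\ex(|S|,H,F)\lesssim|S|^\be$ edges of $\cH_G$.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
If $f\ge h-\be$, apply Theorem~\ref{thm:main} to $(\cH_G,\cF_G)$. If $f<h-\be$, we first make the pair separated, by the same device as in~\cite{S}. Choose $\phi:V(G)\to V(H)$ uniformly at random, and let $G'$ consist of the edges of $G$ that $\phi$ maps to edges of $H$. Let $\cH'\sub\cH_{G'}$ consist of the sets $e$ on which $\phi$ is an isomorphism from $G'[e]$ to $H$. Each edge of $\cH_G$ lies in $\cH'$ with probability at least $h^{-h}$, so some $\phi$ gives $e(\cH')\gtrsim kn^\be$. The pair $(\cH',\cF_{G'})$ is $(O(1),\be)$-sparse, and it is separated because $H$ contains no copy of $F$. Theorem~\ref{thm:main} gives $\num(F,G)\ge e(\cF_{G'})\gtrsim\Psi(n,k)$.
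\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(i) Deleting the only triangle of $H$ leaves a matching, so $H$ contains no copy of $F$. In an $F$-free graph, deleting the vertices of any triangle leaves a graph of maximum degree at most one. Applying this to one fixed triangle shows that there are $O(n)$ triangles. Applying it to each triangle shows that each extends to $O(n^5)$ copies of $H$. For $G$, take the disjoint union of a triangle and a balanced complete bipartite graph on $n-3$ vertices.

(ii) Suppose $Q$ and $Q'$ are distinct copies of $K_5$. A triangle of $Q$ through a vertex outside $Q'$ misses at least three vertices of $Q'$, which gives a copy of $2K_3$. So an $F$-free graph has at most one $K_5$, and hence $O(n^\be)$ copies of $H$. For $G$, take a complete $5$-partite graph with parts of size $u=\lceil k^{1/5}\rceil\le n/10$, and join $n-5u$ new vertices to its first part. There are $\Om(u^5n^\be)$ copies of $H$. The new vertices lie in no triangle, so there are $O(u^6)$ copies of $F$.
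\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
For the rest of the paper let $b=\lfloor\be\rfloor$ and $t=h-b=\lceil h-\be\rceil$. It is easier to bound $e(\cH)$ in terms of $e(\cF)$ than the reverse, so we begin by inverting $\Phi$. For $s\in\{1,2\}$ and $y\ge1$, define
\[\rho_{a,s}(y)=\begin{cases}1&a\theta<s,\\L(y)&a\theta=s,\\y^{\frac{a\theta-s}{a-1}}&a\theta>s,\end{cases}\qquad\text{and}\qquad B_a(u)=n^\theta+u\,\rho_{a,1}(n/u)\quad(1\le u\le n).\]
Note that $B_a(u)/u$ is non-increasing and at least $1$. We have $\rho_{a,1}(y)=y^{\theta-\eta_a}\lambda_a(y)$, and $\lceil\tau\rceil=\tau+\theta$ when $\tau+\be$ is an integer. For such $\tau>0$ it follows that
\begin{equation}\label{eq:Gamma}
n^bu^{\lceil\tau\rceil-1}B_a(u)=n^\be\,\Gamma_{a,\tau}(u),\qquad\text{where}\quad\Gamma_{a,\tau}(u)=u^{\lceil\tau\rceil-1}+n^\tau(u/n)^{\tau+\eta_a}\lambda_a(n/u).
\end{equation}
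We also record that for fixed $\gamma>0$ and all $y\ge1$ and $\Delta>0$,
\begin{equation}\label{eq:log}
y^\gamma\lesssim\Delta L(y)\quad\text{implies}\quad y^\gamma\lesssim\Delta L(\Delta).
\end{equation}
Indeed, $L(y)\lesssim y^{\gamma/2}$, so the hypothesis gives $y\lesssim\Delta^{2/\gamma}$ and hence $L(y)\lesssim L(\Delta)$.

\begin{lem}\label{lem:invert}
Fix $a\ge2$ and $\tau>0$ with $\tau+\be$ an integer.
\begin{itemize}
\item[(a)] If $1\le u\le n$, $k\lesssim\Gamma_{a,\tau}(u)$, and $k$ exceeds a sufficiently large constant, then $u^a\gtrsim\Phi_{a,\tau}(n,k)$.
\item[(b)] If $1\le k\le n^\tau$, then some $1\le u\le n$ has $u^a\lesssim\Phi_{a,\tau}(n,k)$ and $\Gamma_{a,\tau}(u)\gtrsim k$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\Delta=n^\tau/k$, $\gamma=\tau+\eta_a$ and $y=n/u$. The second term of $\Phi_{a,\tau}$ equals $n^a(\Delta\lambda_a(\Delta))^{-a/\gamma}$.

(a) One of the two terms of $\Gamma_{a,\tau}(u)$ is $\Om(k)$. If it is the first, then $\lceil\tau\rceil\ge2$ as $k$ is large, and $u^a\gtrsim k^{a/(\lceil\tau\rceil-1)}$. If it is the second, then $y^\gamma\lesssim\Delta\lambda_a(y)$. By \eqref{eq:log} we get $y^\gamma\lesssim\Delta\lambda_a(\Delta)$, that is, $u^a\gtrsim n^a(\Delta\lambda_a(\Delta))^{-a/\gamma}$.

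(b) Since $\Delta\ge1$ and $\lambda_a(\Delta)\lesssim n^{\eta_a}$, we have $1\lesssim\Phi_{a,\tau}\le n^a$. Take $u=\max\{1,\Phi_{a,\tau}^{1/a}\}$. If the first term attains the minimum in $\Phi_{a,\tau}$, then $u^{\lceil\tau\rceil-1}\ge k$. Otherwise $y^\gamma\asymp\Delta\lambda_a(\Delta)$, so $\lambda_a(y)\gtrsim\lambda_a(\Delta)$ and $n^\tau y^{-\gamma}\lambda_a(y)\gtrsim k$.
\end{proof}

The fractional part of $\be$ enters the constructions through the following graphs.

\begin{lem}\label{lem:random}
For $0<\theta<1$ there is a constant $D$ with the following property. Let $N$ be a positive integer and $J$ a set of powers of two in $[N^{1/4},N]$. Then there is a bipartite graph with sides $Z$ and $\bigsqcup_{m\in J}Y_m$, where $|Z|=N$ and $|Y_m|=m$, such that $e(Y_m,Z)\ge Nm^\theta/2$ for all $m\in J$ and every vertex set $S$ spans at most $D|S|^{1+\theta}$ edges.
\end{lem}
\begin{proof}
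For bounded $N$ the complete bipartite graph works, so let $N$ be large. Include each edge between $Y_m$ and $Z$ independently with probability $m^{\theta-1}$. By the Chernoff bound, $e(Y_m,Z)\ge Nm^\theta/2$ holds for all $m\in J$ with probability $1-o(1)$.

Let $\delta=(1-\theta)/8$, and let $\mu$ be the expected number of edges in a fixed set of size $s\ge1$. Then
\[\mu\le s\sum_{m\in J}\min\{s,m\}m^{\theta-1}\le D_0s^{1+\theta}\qquad\text{and}\qquad\mu\le s^2N^{-2\delta},\]
where $D_0\ge1$ depends only on $\theta$. Take $D=\max\{9D_0,3/\delta\}$ and $r=Ds^{1+\theta}$. By the Chernoff bound, the set spans at least $r$ edges with probability at most $(3\mu/r)^r$. This is at most $N^{-\delta Ds}$ if $s\le N^\delta$, and at most $3^{-DsN^{\delta\theta}}$ otherwise. In both cases it is at most $N^{-3s}$. There are at most $(3N)^s$ sets of size $s$, so a union bound finishes the proof.
\end{proof}

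Say that a pair is \emph{$j$-partite} if its vertex set has a partition into $j$ parts such that every edge of $\cH$ has exactly one vertex in each part, while every edge of $\cF$ has at least two vertices in some part. Such a pair is separated.

\begin{lem}\label{lem:construct}
Suppose $\be=0$ or $\be\ge1$, and fix integers $a\ge2$ and $r\ge1$. For all $1\le u\le n$ there is an $(O(1),\be)$-sparse $(b+r)$-partite pair on $O(n)$ vertices such that $\cF$ is $a$-uniform,
\[e(\cF)\lesssim u^a\qquad\text{and}\qquad e(\cH)\gtrsim n^bu^{r-1}B_a(u).\]
\end{lem}
\begin{proof}
To \emph{attach} a new part to a pair means to replace each edge $e$ of $\cH$ by all the sets $e\cup\{v\}$ with $v$ in the new part. We use two kinds of parts. A \emph{free part} has $n$ vertices and carries no edges of $\cF$. Attaching it multiplies $e(\cH)$ by $n$ and raises the sparseness exponent by one. A \emph{clique part} has $\lceil u\rceil$ vertices, and all its $a$-subsets are added to $\cF$. Attaching it multiplies $e(\cH)$ by at least $u$ and adds $O(u^a)$ edges to $\cF$. It preserves the exponent, since an independent set has fewer than $a$ vertices in the new part.

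If $B_a(u)\lesssim u$, start from the hypergraph whose only edge is empty, and attach $r$ clique parts and $b$ free parts. This covers $\theta=0$, so assume $\theta>0$ and hence $b\ge1$. As we may attach $r-1$ clique parts and $b-1$ free parts at the end, it suffices to treat $r=b=1$.

If $u\rho_{a,1}(n/u)\le n^\theta$, take $\cF$ empty and let $\cH$ be the graph from Lemma~\ref{lem:random} with $N=n$ and with $J$ consisting of the largest power of two not exceeding $N$. From now on assume that
\begin{equation}\label{eq:dominant}
u\rho_{a,1}(n/u)>n^\theta.
\end{equation}
If $a\theta<1$ then $B_a(u)\le2u$ and we are done, so let $a\theta\ge1$. Put $z=(u^a/n)^{1/(a-1)}\le u$. We will take a graph from Lemma~\ref{lem:random}, replace each vertex by a cluster of twins to obtain $\cH$, and let $\cF$ consist of all $a$-subsets of clusters. An independent set meets each cluster in fewer than $a$ vertices, so any pair of this form is $(a^2D,1+\theta)$-sparse.

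Suppose first that $a\theta>1$. Then $u\rho_{a,1}(n/u)=z^{1-\theta}n^\theta$, so $z>1$ by \eqref{eq:dominant}. Take $N=\lceil n/z\rceil$, let $J$ consist of the largest power of two not exceeding $N$, and give all clusters size $\lceil z\rceil$. There are $O(n)$ vertices, $e(\cF)\lesssim Nz^a\lesssim u^a$, and $e(\cH)\gtrsim z^2N^{1+\theta}\gtrsim nB_a(u)$.

Now suppose that $a\theta=1$. Let $\bar z=\max\{z,1\}$ and $N=\lceil n/\bar z\rceil\ge n/u$. If $N<256$ then $B_a(u)\lesssim u$, so assume $N\ge256$. Let $J$ be the set of all powers of two in $[N^{1/4},N^{1/2}]$, so that $|J|\gtrsim\log(3+n/u)$. Give the vertices of $Z$ clusters of size $\lceil\bar z\rceil$, and those of $Y_m$ clusters of size $x_m=\lceil u(m|J|)^{-\theta}\rceil$. Then
\[e(\cH)\ge\sum_{m\in J}x_m\bar z\cdot Nm^\theta/2\ge nu|J|^{1-\theta}/2\gtrsim nB_a(u).\]
The clusters of $Z$ contain $O(n)$ vertices. They contain no edges of $\cF$ if $z\le1$, and $O(Nz^a)=O(u^a)$ edges otherwise. The number of remaining edges of $\cF$ is at most
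\[\sum_{m\in J}mx_m^a\lesssim\sum_{m\in J}\big(m+u^a/|J|\big)\lesssim\sqrt n+u^a\lesssim u^a,\]
where the last step holds because \eqref{eq:dominant} gives $u^a>n/L(n)^a$. Finally, $N\le2n/z=2(n/u)^{1/(1-\theta)}$, so the number of remaining vertices is $\sum_mmx_m\lesssim N+uN^{1-\theta}\lesssim n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first show that for $1\le k\le n^{h-\be}$ there is an $(O(1),\be)$-sparse $h$-partite pair on $O(n)$ vertices with $\cF$ $f$-uniform, $e(\cH)\gtrsim kn^\be$ and $e(\cF)\lesssim\Psi(n,k)$.

If $f\ge h-\be$, use Lemma~\ref{lem:construct} with $a=f$, $r=t$, and $u$ given by Lemma~\ref{lem:invert}(b) for $\tau=h-\be$. The required bounds follow from \eqref{eq:Gamma}.

If $f<h-\be$ and $k\le n^\sigma$, do the same with $a=2$, $\tau=\sigma$ and $r=\lceil\sigma\rceil=t-f+2$. Then add the same $f-2$ new vertices to every edge of both hypergraphs, each new vertex forming its own part. An independent set that spans an edge of $\cH$ contains all the new vertices, so its other vertices were independent in the old pair. Hence sparseness is preserved.

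If $f<h-\be$ and $k>n^\sigma$, then $f\ge3$. Let $y=\lceil(k/n^\sigma)^{1/(f-2)}\rceil\le n$, and let $\cH$ be complete $h$-partite with $f-2$ small parts of size $y$ and $h-f+2$ large parts of size $n$. Let $\cF$ consist of all $f$-subsets of small parts, together with all sets formed by one vertex from each small part and two vertices from a single large part. An independent set that spans an edge of $\cH$ has fewer than $f$ vertices in each part, so it spans $O(1)$ edges. Moreover $e(\cH)=y^{f-2}n^{h-f+2}\ge kn^\be$ and $e(\cF)\lesssim y^{f-2}n^2\lesssim kn^{2-\sigma}$.

It remains to adjust constants. Choose $K$ so that these pairs have at most $Kn$ vertices and $e(\cH)\ge kn^\be/K$. Given $1\le k\le cn^{h-\be}$ with $c$ small, use the construction with parameters $\lfloor n/K\rfloor$ and $K(2K)^\be k$, and add isolated vertices to reach $n$ vertices. The resulting pair has $e(\cH)\ge kn^\be$ and $e(\cF)\lesssim\Psi(n,k)$. We may take $\cP$ to be the family of all separated $(C,\be)$-sparse $(h,f,f)$-bounded pairs for a large constant $C$.
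\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
The theorem will follow from an upper bound that matches Lemma~\ref{lem:construct}.

\begin{prop}\label{prop:upper}
Let $(\cH,\cF)$ be a $(C,\be)$-sparse $(h,f,f')$-bounded pair on $n$ vertices, where $f\ge2$, $0\le\be<h$ and $\cH$ is $h$-uniform. Let $M=e(\cF)\ge1$.
\begin{itemize}
\item[(i)] If $f\ge h-\be$ and $M\le n^f$, then $e(\cH)\lesssim n^bu^{t-1}B_f(u)$, where $u=M^{1/f}$.
\item[(ii)] If $f<h-\be$, the pair is separated and $M\le n^2$, then $e(\cH)\lesssim n^bU^{t-f+1}B_2(U)$, where $U=M^{1/2}$.
\end{itemize}
\end{prop}

We first outline the argument. As in~\cite{FMS,JL,S}, we apply the extremal bound to a random vertex subset. Keeping vertices with probability about $1/u$ destroys almost all of $\cF$, and this is the source of the exponent $f/(h-\be)$. However, a vertex of low degree in $\cF$ can safely be kept with a higher probability, an idea familiar from degree-sequence bounds on independence numbers such as~\cite{CT}. Vertices of high degree must be sampled sparingly, but there are few of them. If an edge of $\cH$ has $t$ vertices among these few, then an unbalanced form of the extremal bound applies, in which the size of the small set appears only to the power $\theta$. We therefore sort the edges of $\cH$ by the scale at which $t$ of their vertices become heavy, and sample with two probabilities for each scale.

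Unequal sampling probabilities also appear in~\cite{S}, where they are chosen from the degrees in $\cH$. Ours are chosen from the codegrees in $\cF$. Edges of $\cH$ containing a set of very large codegree are handled by induction on links. This step is in the spirit of the saturated sets of~\cite{MS,JL} and the spread families of~\cite{ALWZ}.

We start with the unbalanced bound.

\begin{lem}\label{lem:unbalanced}
Let $b<j\le h$.
\begin{itemize}
\item[(a)] Let $\mathcal J$ be a $j$-uniform hypergraph on a set $I$ with $e(\mathcal J[S])\lesssim|S|^\be$ for all non-empty $S\sub I$. For every $X\sub I$, the number of edges with at least $j-b$ vertices in $X$ is $O(|I|^b|X|^\theta)$.
\item[(b)] Let $1\le x\le n$, and let $R$ contain each of at most $n$ vertices independently with probability at most $1/x$. For every random set $X$ we have $\E[|R|^b|X|^\theta]\lesssim(n/x)^b(\E|X|)^\theta$.
\end{itemize}
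\end{lem}
\begin{proof}
(a) We may assume $X\ne\emptyset$. Split $I$ into at most $2|I|/|X|$ blocks of size at most $|X|$. Each edge in question lies in the union of $X$ and at most $b$ blocks. There are $O((|I|/|X|)^b)$ such unions, and each spans $O(|X|^\be)$ edges.

(b) By H\"older's inequality the expectation is at most $(\E|R|^{b/(1-\theta)})^{1-\theta}(\E|X|)^\theta$. The variable $|R|$ is dominated by a binomial of mean $n/x\ge1$, whose $p$th moment is $O((n/x)^p)$ for each fixed $p\ge0$.
\end{proof}

In what follows, $\cF$ may have repeated edges, which are counted with multiplicity. Its edges always have size at most $f'$. Let $\ep=2^{-h-1}$.

\begin{defn}
For a real $x\ge1$ and a vertex set $T$, let
\[w(x,T)=\sum_{A\in E(\cF),\ A\supseteq T}x^{-|A\sm T|},\qquad w(x)=w(x,\emptyset).\]
A non-empty set $T$ is \emph{$x$-heavy} if $w(x,T)\ge\ep$. A set is \emph{$x$-light} if it has no $x$-heavy subset.
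\end{defn}

An $x$-heavy set has size at most $f'$ and is $x'$-heavy for all $1\le x'\le x$. Double counting gives
\begin{equation}\label{eq:count}
\sum_Tx^{-|T|}w(x,T)\le2^{f'}w(x),\qquad\text{and so}\qquad\sum_{T\ x\text{-heavy}}x^{-|T|}\lesssim w(x).
\end{equation}

In the next two lemmas we are given an integer $a\ge2$ and reals $u,U$ such that
\begin{equation}\label{eq:setup}
1\le u\le U\le n\qquad\text{and}\qquad\sum_{A\in E(\cF)}U^{-\min\{|A|,a\}}\le1.
\end{equation}
Let $\ell=\lfloor\log_2u\rfloor$ and $x_i=2^{-i}u$ for $0\le i\le\ell$, so that $1\le x_\ell<2$. For $0\le i<\ell$, let $\cN_i$ be the family of sets that are $x_{i+1}$-heavy but not $x_i$-heavy, and put
\[\xi_i=\min\Big\{\frac n{x_i},\ \sum_{T\in\cN_i}x_i^{-|T|}+\sum_{T\ x_i\text{-heavy}}u^{-|T|}\Big\}.\]

\begin{lem}\label{lem:scales}
If \eqref{eq:setup} holds and $s\in\{1,2\}$, then $\sum_{i<\ell}x_i^s\xi_i^\theta\lesssim U^s\rho_{a,s}(n/U)$.
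\end{lem}
\begin{proof}
Write the second term in the definition of $\xi_i$ as $(U/x_i)^a\mu_i$. We claim that $\sum_i\mu_i\lesssim1$. For $1\le x\le U$ and any edge $A$, considering the cases $|A|\le a$ and $|A|>a$ shows that
\begin{equation}\label{eq:edgeweight}
(x/U)^ax^{-|A|}\le U^{-\min\{|A|,a\}}.
\end{equation}
In particular $w(x)\le(U/x)^a$. Since heavy sets are non-empty, \eqref{eq:count} gives
\[(x_i/U)^a\sum_{T\ x_i\text{-heavy}}u^{-|T|}\le(x_i/U)^a\,\frac{x_i}u\sum_{T\ x_i\text{-heavy}}x_i^{-|T|}\lesssim2^{-i}.\]
If $T\in\cN_i$, then $T$ is $x_{i+1}$-heavy, so by \eqref{eq:edgeweight}
\[(x_i/U)^ax_i^{-|T|}\le\frac{2^a}\ep\,(x_{i+1}/U)^a\sum_{A\supseteq T}x_{i+1}^{-|A|}\lesssim\sum_{A\supseteq T}U^{-\min\{|A|,a\}}.\]
The families $\cN_i$ are disjoint and each edge has at most $2^{f'}$ subsets. Summing over all $i$ and $T$ and using \eqref{eq:setup} proves the claim.

Let $z=U(U/n)^{1/(a-1)}\le U$, so that $n=U^az^{1-a}$. As $\xi_i\le n/x_i$ and $s>\theta$, the indices with $x_i\le z$ contribute at most a constant times
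\[z^{s-\theta}n^\theta=U^s(U/z)^{a\theta-s}=U^s(n/U)^{\frac{a\theta-s}{a-1}}\le U^s\rho_{a,s}(n/U).\]
The other indices contribute at most
\[U^s\sum_{i:\ z<x_i\le U}(U/x_i)^{a\theta-s}\mu_i^\theta.\]
If $a\theta\ne s$, we use $\mu_i\lesssim1$ and sum a geometric series. The sum is then $O(1)$ for $a\theta<s$ and $O((U/z)^{a\theta-s})$ for $a\theta>s$. If $a\theta=s$, the sum has $O(\log(3+n/U))$ terms, so by the claim and H\"older's inequality it is $O(L(n/U))$.
\end{proof}

The following lemma is the heart of the proof.

\begin{lem}\label{lem:light}
Let $(\cH,\cF)$ be an $(O(1),\be)$-sparse pair on at most $n$ vertices, where $\cH$ is $j$-uniform with $b<j\le h$ and $\cF$ has no empty edge. If \eqref{eq:setup} holds, then the number of $u$-light edges of $\cH$ is $O(n^bu^{j-b-1}B_a(U))$.
\end{lem}
\begin{proof}
Let $r=j-b\ge1$. For a $u$-light edge $e$, let $P_i(e)$ be the union of the $x_i$-heavy subsets of $e$, so that $\emptyset=P_0(e)\sub P_1(e)\sub\cdots\sub P_\ell(e)$. Let $\cH_i$ be the set of $u$-light edges for which $i$ is the largest index with $|P_i(e)|<r$.

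Fix $i$ and write $x=x_i$. Independently color each vertex red with probability $1/(2u)$ and blue with probability $1/(2x)$, and leave it uncolored otherwise. Let $R$ be the set of colored vertices, which contains each vertex with probability at most $1/x$. Obtain $I$ from $R$ by deleting
\begin{itemize}
\item every blue vertex that lies in an edge of $\cF[R]$, and
\item every vertex of an edge of $\cF$ that is entirely red.
\end{itemize}
Each edge of $\cF[R]$ loses a vertex, so $I$ is independent.

Say that $e\in\cH_i$ is \emph{selected} if $P_i(e)$ is red and $e\sm P_i(e)$ is blue. Since $|P_i(e)|\le r-1$ and $x\le u$, this has probability at least $2^{-h}u^{-(r-1)}x^{-(b+1)}$. Condition on this event. If a vertex of $e$ is deleted, then there is an edge $A$ of $\cF$, with $T=A\cap e$ non-empty, for which one of the following holds.
\begin{itemize}
\item $T\not\sub P_i(e)$ and $A\sm T\sub R$. Here $T$ is not $x$-heavy, so for a given $T$ the probability that such an $A$ exists is at most $w(x,T)<\ep$.
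\item $T\sub P_i(e)$ and $A\sm T$ is entirely red. Here $T$ is not $u$-heavy, because $e$ is $u$-light. So for a given $T$ the probability is at most $w(u,T)<\ep$.
\end{itemize}
There are at most $2^h$ choices of $T$, so $e\sub I$ with conditional probability at least $1/2$. If $W$ denotes the number of selected edges contained in $I$, we conclude that
\begin{equation}\label{eq:W}
|\cH_i|\lesssim u^{r-1}x^{b+1}\,\E W.
\end{equation}

If $i=\ell$, let $X=R$. If $i<\ell$, let $X$ be the union of the members of $\cN_i$ contained in $R$ and the $x_i$-heavy sets that are entirely red. In the latter case $\E|X|\lesssim\xi_i$.

Every selected edge $e$ has at least $r$ vertices in $X$. This is clear for $i=\ell$. For $i<\ell$, each $x_{i+1}$-heavy subset of $e$ either belongs to $\cN_i$, or is $x_i$-heavy and therefore red. Hence $P_{i+1}(e)\sub X$, and $|P_{i+1}(e)|\ge r$ by the maximality of $i$.

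All subsets of $I$ are independent, so Lemma~\ref{lem:unbalanced}(a) applies to $\cH[I]$ and $X\cap I$. It gives $W\lesssim|R|^b|X|^\theta$. By Lemma~\ref{lem:unbalanced}(b) and \eqref{eq:W},
\[|\cH_i|\lesssim n^bu^{r-1}x_i(\E|X|)^\theta.\]
For $i=\ell$ this is $O(n^bu^{r-1}n^\theta)$. By Lemma~\ref{lem:scales} with $s=1$, the sum over $i<\ell$ is $O(n^bu^{r-1}U\rho_{a,1}(n/U))$.
\end{proof}

To count the edges that are not light we pass to links. Let $(\cH,\cF)$ be as in Proposition~\ref{prop:upper}, with $e(\cH)>0$. Below, $K$ always denotes a set contained in some edge of $\cH$. Let $\cH_K$ have the edges $e\sm K$ with $K\sub e\in E(\cH)$, and let $V_K$ be the union of these edges. Let $\cF_K$ have one edge $A\sm K$ for each $A\in E(\cF)$ with $A\sm K\sub V_K$. We regard $(\cH_K,\cF_K)$ as a pair on $V_K$, and write $w_K$ for the weights defined by $\cF_K$.

If $S\sub V_K$ is independent in $\cF_K$, then $S\cup K$ is independent in $\cF$. Hence every link is $((h+1)^\be C,\be)$-sparse.

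\begin{lem}\label{lem:links}
Let $g\le f$ be an integer, $1\le u_0\le U$ and $\Lambda>0$. Suppose that the following hold for every $K$.
\begin{itemize}
\item[(a)] If $u_0\le u\le U$ and $w_K(u)\le1$, then at most $\Lambda u^{g-|K|}$ edges of $\cH_K$ are $u$-light with respect to $\cF_K$.
\item[(b)] If $w_K(U)>1$, then $e(\cH_K)\le\Lambda U^{g-|K|}$.
\end{itemize}
Then $e(\cH)\lesssim\Lambda u_0^g(1+w(u_0))$.
\end{lem}
\begin{proof}
We prove by downward induction on $|K|\le h$ that
\begin{equation}\label{eq:induction}
e(\cH_K)\lesssim\Lambda u^{g-|K|}(1+w_K(u))\qquad\text{for all }u_0\le u\le U.
\end{equation}
The implicit constant grows by a bounded factor in each of at most $h+1$ steps, and the case $K=\emptyset$ gives the lemma.

Fix $K$ and $u$, and put $g'=g-|K|$. Let $v$ be the least number in $[u,U]$ with $w_K(v)\le1$, or $v=U$ if there is none. If $v>u$, then $w_K(v)\ge1$ by continuity. As the edges of $\cF_K$ have size at least $g'$, we then get $1\le w_K(v)\le(u/v)^{g'}w_K(u)$. So in all cases $v^{g'}\le u^{g'}(1+w_K(u))$, and it suffices to prove $e(\cH_K)\lesssim\Lambda v^{g'}$.

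If $w_K(v)>1$, then $v=U$ and (b) applies. Otherwise (a) bounds the number of $v$-light edges. Every other edge of $\cH_K$ contains an inclusion-minimal $v$-heavy set $T$; there are no such edges when $|K|=h$. Each edge of $\cF_{K\cup T}$ arises from its own edge of $\cF_K$ by removing the vertices of $T$. Grouping these edges by their intersection with $T$, and using the minimality of $T$, we obtain
\[w_{K\cup T}(v)\le\sum_{T'\sub T}w_K(v,T')\le1+2^h\ep+w_K(v,T)\lesssim w_K(v,T).\]
Also $1\lesssim w_K(v,T)$. By induction and \eqref{eq:count}, the number of edges that are not $v$-light is at most
\[\sum_Te(\cH_{K\cup T})\lesssim\Lambda v^{g'}\sum_Tv^{-|T|}w_K(v,T)\lesssim\Lambda v^{g'}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We may assume $e(\cH)>0$. In both parts we apply Lemma~\ref{lem:links} with $u_0=M^{1/f}$, for which $w(u_0)\le1$. We let $C_1$ denote a sufficiently large constant. If $|K|\ge t$ and $u\le n$, we will use the trivial bound
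\begin{equation}\label{eq:trivial}
e(\cH_K)\le n^{h-|K|}\le n^bu^{t-|K|}.
\end{equation}

(i) Replace each edge of $\cF$ by one of its $f$-subsets. This creates no new independent sets, so we may assume that $\cF$ is $f$-uniform. Since $f$ is an integer, $f\ge t$. Take
\[g=t,\qquad U=n,\qquad\Lambda=C_1n^bB_f(u_0)/u_0\ge n^b.\]
Condition (b) holds because $e(\cH_K)\le n^{h-|K|}$. For $|K|\ge t$, condition (a) follows from \eqref{eq:trivial}.

Let $|K|<t$, $u_0\le u\le n$ and $w_K(u)\le1$. The edges of $\cF_K$ have size between $1$ and $f$, so \eqref{eq:setup} holds for $\cF_K$ with $a=f$ and both scales equal to $u$. By Lemma~\ref{lem:light}, the number of $u$-light edges of $\cH_K$ is $O(n^bu^{t-|K|}B_f(u)/u)$. This gives (a), as $B_f(u)/u$ is non-increasing. Hence $e(\cH)\lesssim\Lambda u_0^t\lesssim n^bu_0^{t-1}B_f(u_0)$.

(ii) Now $f\le t-1$. Take
\[g=f,\qquad U=M^{1/2},\qquad\Lambda=C_1n^bU^{t-1-f}B_2(U).\]
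Every edge of $\cF_K$ has size at least two. Indeed, if $A\sm K\sub V_K$ had at most one vertex, then $A$ would lie in an edge of $\cH$, whereas the pair is separated. So \eqref{eq:setup} holds for $\cF_K$ with $a=2$ and any $1\le u\le U$. In particular $w_K(U)\le1$, and (b) is vacuous.

We use Lemma~\ref{lem:light} if $|K|<t$, and \eqref{eq:trivial} together with $u\le U\le B_2(U)$ if $|K|\ge t$. In both cases the number of $u$-light edges of $\cH_K$ is at most a constant times
\[n^bu^{t-|K|-1}B_2(U)\le n^bu^{f-|K|}U^{t-1-f}B_2(U).\]
This gives (a). Hence $e(\cH)\lesssim\Lambda u_0^f=\Lambda U^2\lesssim n^bU^{t-f+1}B_2(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every pair in $\cP$ is $(C,\be)$-sparse for a fixed $C$. Add new vertices $v_1,\dots,v_h$, and extend each edge $e$ of $\cH$ by $v_1,\dots,v_{h-|e|}$. This keeps the edges distinct, keeps the pair $(O(1),\be)$-sparse, and preserves being separated. It changes $n$ and $k$ by bounded factors. So we may assume that $\cH$ is $h$-uniform, and then $k\le n^{h-\be}$. For large $k_0$ the whole vertex set is not independent, so $M=e(\cF)\ge1$.

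Suppose $f\ge h-\be$. If $M>n^f$ we are done, since $\Psi(n,k)\le n^f$. Otherwise Proposition~\ref{prop:upper}(i) and \eqref{eq:Gamma} give $k\lesssim\Gamma_{f,h-\be}(M^{1/f})$, and Lemma~\ref{lem:invert}(a) gives $M\gtrsim\Psi(n,k)$.

Suppose $f<h-\be$ and $k\le n^\sigma$. If $M>n^2$ we are done, since $\Psi(n,k)\le n^2$. Otherwise, as $\lceil\sigma\rceil=t-f+2$, Proposition~\ref{prop:upper}(ii) and \eqref{eq:Gamma} give $k\lesssim\Gamma_{2,\sigma}(M^{1/2})$. Again Lemma~\ref{lem:invert}(a) applies.

Finally, suppose $f<h-\be$ and $k>n^\sigma$. The pair is also $(O(1),h-f)$-sparse. Proposition~\ref{prop:upper}(i), with the integer $h-f$ in place of $\be$, gives $e(\cH)\lesssim n^{h-f}M$ when $M\le n^f$. The same bound is trivial when $M>n^f$. Therefore $M\gtrsim kn^{\be-h+f}=kn^{2-\sigma}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:edges}}\label{sec:edges}
In a graph we can destroy a copy of $F$ by deleting edges rather than vertices. A copy of $H$ is then threatened only by copies of $F$ that share at least two vertices with it, so heavy single vertices can be ignored. When $t=2$, this lets us dispense with both the red vertices and the links.

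\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Here $b=h-2$. Let $(\cH,\cF)=(\cH_G,\cF_G)$ be as in Section~\ref{sec:app}, and let $u=e(\cF)^{1/f}$. For large $k_0$ we have $1\le u\le n$, and \eqref{eq:setup} holds with $a=f$ and $U=u$. Define $x_i$, $\cN_i$ and $\xi_i$ as in Section~\ref{sec:main}.

Call an edge of $\cH$ \emph{$x$-clean} if it contains no $x$-heavy set of size at least two. By \eqref{eq:count} and $u\le n$, the number of edges that are not $u$-clean is at most
\[\sum_{T\ u\text{-heavy},\ |T|\ge2}n^{h-|T|}\le n^{h-2}u^2\sum_{T\ u\text{-heavy}}u^{-|T|}\lesssim n^{h-2}u^2.\]
Let $\cH_i$ be the set of $u$-clean edges for which $i\le\ell$ is the largest index such that the edge is $x_i$-clean.

Fix $i$, write $x=x_i$, and let $R$ contain each vertex independently with probability $1/x$. Obtain $G'$ from $G[R]$ by deleting every edge that lies inside an edge of $\cF[R]$. Since $F$ has an edge, $G'$ is $F$-free. So every non-empty $S\sub R$ spans $O(|S|^\be)$ edges of $\cH_{G'}$.

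Let $e\in\cH_i$. Given that $e\sub R$, the probability that some edge of $\cF[R]$ meets $e$ in at least two vertices is at most $\sum_{T\sub e,\,|T|\ge2}w(x,T)\le1/2$. If there is no such edge, then $G'[e]=G[e]$. Thus $e\in E(\cH_{G'})$ with probability at least $x^{-h}/2$.

Let $X=R$ if $i=\ell$, and otherwise let $X$ be the union of the members of $\cN_i$ contained in $R$. In the latter case $\E|X|\lesssim\xi_i$, and each $e\in\cH_i$ contains a member of $\cN_i$ of size at least two. So in both cases every $e\in\cH_i$ with $e\sub R$ has at least $2=h-b$ vertices in $X$. Lemma~\ref{lem:unbalanced}, applied to $\cH_{G'}$, gives
\[|\cH_i|\lesssim x^h(n/x)^{h-2}(\E|X|)^\theta=n^{h-2}x_i^2(\E|X|)^\theta.\]
For $i=\ell$ this is $O(n^\be)$. Summing over $i$ and using Lemma~\ref{lem:scales} with $s=2$, we find that
\[kn^\be\lesssim e(\cH)\lesssim n^\be+n^{h-2}u^2\rho_{f,2}(n/u).\]

For large $k_0$ the term $n^\be$ can be dropped. With $y=n/u$ and $\Delta=n^{h-\be}/k$, the inequality becomes $y^2\lesssim\Delta\rho_{f,2}(y)$. This gives $y^2\lesssim\Delta$ if $f\theta<2$. It gives $y^2\lesssim\Delta L(\Delta)$ if $f\theta=2$, by \eqref{eq:log}. It gives $y^{f(2-\theta)/(f-1)}\lesssim\Delta$ if $f\theta>2$. Substituting these into $\num(F,G)\ge u^f=n^fy^{-f}$, and using $h-\be=2-\theta$, yields the three stated bounds.
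\end{proof}

\section{Concluding Remarks}\label{sec:conc}
Theorems~\ref{thm:main} and~\ref{thm:sharp} determine how much supersaturation follows from a hereditary extremal bound alone. Any further progress has to use more of the structure of the problem, and we mention two directions.

\medskip
\textbf{Edge Deletion.} Theorem~\ref{thm:edges} shows that the ability to delete edges of a host graph can give more than Theorem~\ref{thm:main}. We do not know how far this goes. In particular, we do not claim that our bounds are sharp for graphs when $\be$ is not an integer.

\begin{quest}
For which $h$, $f$ and non-integer $\be<h-1$ are there graphs $H$ and $F$ for which Theorem~\ref{thm:graphs} or Theorem~\ref{thm:edges} is tight for all $k$?
\end{quest}

\textbf{Large Exponents.} For $\be\ge h-1$ we have not improved \cite[Theorem 1.1(i)]{S}, which for $H=K_2$ is the bound $\Om(k^{(f-\be)/(2-\be)}n^\be)$ of Jiang and Longbrake~\cite{JL}. Our gain comes from raising the size of a small vertex set to the power $\be-h+2$, and this saves nothing once that exponent reaches one. It would be interesting to know whether a general improvement exists in this range.

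\begingroup
\footnotesize
\begin{thebibliography}{99}
\bibitem{AS} N. Alon and C. Shikhelman, \emph{Many $T$ copies in $H$-free graphs}, J. Combin. Theory Ser. B 121 (2016), 146--172.
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.
\bibitem{BG} B. Bollob\'as and E. Gy\H{o}ri, \emph{Pentagons vs.\ triangles}, Discrete Math. 308 (2008), 4332--4336.
\bibitem{CT} Y. Caro and Zs. Tuza, \emph{Improved lower bounds on $k$-independence}, J. Graph Theory 15 (1991), 99--107.
\bibitem{CNR} J. Cutler, JD Nir and A. J. Radcliffe, \emph{Supersaturation for subgraph counts}, arXiv:1903.08059.
\bibitem{DGNS} Q. Dubroff, B. Gunby, B. Narayanan and S. Spiro, \emph{Clique supersaturation}, arXiv:2312.08265.
\bibitem{ES} P. Erd\H{o}s and M. Simonovits, \emph{Supersaturated graphs and hypergraphs}, Combinatorica 3 (1983), 181--192.
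\bibitem{FMS} A. Ferber, G. McKinley and W. Samotij, \emph{Supersaturated sparse graphs and hypergraphs}, Int. Math. Res. Not. (2020), 378--402.
\bibitem{FP} J. Fox and C. Pohoata, \emph{Sets without $k$-term progressions can have many shorter progressions}, Random Structures Algorithms 58 (2021), 383--389.
\bibitem{GNV} D. Gerbner, Z. L. Nagy and M. Vizer, \emph{Unified approach to the generalized Tur\'an problem and supersaturation}, arXiv:2008.12093.
\bibitem{GP} D. Gerbner and C. Palmer, \emph{Survey of generalized Tur\'an problems -- counting subgraphs}, arXiv:2506.03418.
\bibitem{HP} A. Halfpap and C. Palmer, \emph{On supersaturation and stability for generalized Tur\'an problems}, arXiv:1909.13043.
\bibitem{JL} T. Jiang and S. Longbrake, \emph{Balanced supersaturation and Tur\'an numbers in random graphs}, Adv. Comb. 2024:3.
\bibitem{MS} R. Morris and D. Saxton, \emph{The number of $C_{2\ell}$-free graphs}, Adv. Math. 298 (2016), 534--580.
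\bibitem{S} S. Spiro, \emph{Supersaturation for hypergraph-weighted independent sets}, arXiv:2607.14022 (2026).
\end{thebibliography}
\endgroup

\end{document}
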